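# Good Reductions of Shimura Varieties of Preabelian Type via Unramified Families

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We give a short proof that Shimura varieties with hyperspecial level at $p$ have integral canonical models, for the preabelian type if $p\ge 3$ and for the abelian type if $p=2$. The models are quasi-projective, and projective in the presence of compact factors. This contains the Main Theorem of Vasiu's paper [Va3]. The main step places a point with values in a ramified ring in a family over $W[[u,t_1,\dots,t_d]]$. The family is written down by replacing the Eisenstein polynomial $\mathcal E(u)$ by $\mathcal E(u)-z$ in a single matrix. Smoothness then follows by comparing dimensions, in the same way for all primes.

**Key words:** Shimura varieties, integral models, $p$-divisible groups, Breuil–Kisin modules.

**MSC 2020:** 11G18, 14G35, 14L05.

### Contents

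§1. Introduction
§2. Preliminaries
§3. On $\mathbb Z_{(p)}$ embeddings
§4. Proof of 1.3
§5. Proof of 1.4 1)
§6. Proof of 1.4 2)
References

## §1. Introduction

Fix a prime $p$, and let $\mathbb A^p$ be the ring of finite adèles away from $p$. For a number field $E$ put $E_{(p)}=O_E\otimes\mathbb Z_{(p)}$. Reductive group schemes have connected fibres. We write $G^{\rm der}$, $G^{\rm ad}$ and $G^{\rm sc}$ for the derived group, the adjoint group and the simply connected cover of $G^{\rm der}$. The image of $g\in G$ in $G^{\rm ad}$ is $\bar g$. A scheme is regular if its local rings are.

**1.1. Shimura varieties and their models.** We follow [De2]. A Shimura pair $(G_1,X_1)$ is of *preabelian type* if it has the same adjoint as a pair $(G,X)$ of Hodge type. It is of *abelian type* if $G^{\rm der}$ can moreover be taken to cover $G_1^{\rm der}$. A simple adjoint pair *has compact factors* if its group has a compact simple factor over $\mathbb R$.

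A *triple* $(G,X,H)$ is a Shimura pair with a hyperspecial subgroup $H\subset G(\mathbb Q_p)$. Thus $H=G(\mathbb Z_p)$ for a reductive model over $\mathbb Z_{(p)}$, again written $G$. Inertia at $p$ acts trivially on the based root datum, so the reflex field $E(G,X)$ is unramified over $p$. The letter $K$ denotes compact open subgroups of $G(\mathbb A^p)$, and $\mathrm{Sh}_H=\varprojlim_K\mathrm{Sh}_{HK}$.

**1.1.1. Definitions** (Milne, Vasiu; see [Va3, 1.1.1]). A regular, faithfully flat $\mathbb Z_{(p)}$-scheme $Y$ is *healthy* if abelian schemes extend to $Y$ from every open $U\supset Y_{\mathbb Q}$ whose complement has codimension at least $2$.

An *integral canonical model* of $\mathrm{Sh}_H(G,X)$, over a localization of $E(G,X)_{(p)}$, is a faithfully flat model $\mathcal N$ to which the action of $G(\mathbb A^p)$ extends continuously, such that:

- for small $K$, the $\mathcal N/K$ are smooth, separated and of finite type, with étale transition maps;
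- $\mathcal N$ is healthy;
- (*extension property*) for healthy $Y$ over the base, each morphism $Y_{\mathbb Q}\to\mathcal N$ extends uniquely to $Y$.

**1.2. Basic notations.** Let $(G,X)$ be embedded in the Siegel pair of a symplectic space $(V,\psi)$, and let $L\subset V$ be a self-dual lattice. Assume that the closure of $G$ in $GL(L\otimes\mathbb Z_{(p)})$ is reductive, and let $H$ be its group of $\mathbb Z_p$-points. Put $d=\dim X$.

Let $M$ be the Siegel moduli scheme over $\mathbb Z_{(p)}$ of some principal level that is at least $3$ and prime to $p$. Let $A$ be its universal abelian scheme. For $K$ contained in this level, let $N_K$ be the normalization of $M$ in $\mathrm{Sh}_{HK}(G,X)$. It is finite over $M$, hence quasi-projective over $E(G,X)_{(p)}$. Put $\mathcal N=\varprojlim N_K$. Its localization at a prime $v\mid p$ is the scheme called $\mathcal N'$ in [Va3, 1.3].

For the local statement, let $k$ be a finite field of characteristic $p$ and $W=W(k)$. Let $F$ be a finite totally ramified extension of $W[1/p]$, with uniformizer $\pi$.

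**1.3. Basic Theorem.** *Let $D$ be a $p$-divisible group over $O_F$, and put $\Lambda=T_p(D)^*$. Let $G\subset GL(\Lambda)$ be a reductive closed subgroup scheme, split over $W$, such that $\mathrm{Gal}(\bar F/F)$ acts through $G(\mathbb Z_p)$. Put*
$$r=\dim_F\mathrm{gr}^{-1}D_{\rm dR}(\mathrm{Lie}\,G_{\mathbb Q_p}),\qquad R=W[[u,t_1,\dots,t_r]].$$
*There is a $p$-divisible group $\tilde D$ over $R$ such that:*

**(i)** *its pull back by $u\mapsto\pi$, $t_i\mapsto0$ is $D$;*

**(ii)** *the fundamental group of $\mathrm{Spec}\,R[1/p]$, based at this point, acts on $\Lambda$ through $G(\mathbb Z_p)$;*

**(iii)** *its deformation along each non-zero tangent vector of $\mathrm{Spec}\,R/(p,u)$ at the closed point is non-trivial.*

**1.4. Main Theorem.** **1)** *In the situation of 1.2, for every $p$, the $N_K$ are smooth and $\mathcal N$ is an integral canonical model over $E(G,X)_{(p)}$.*

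**2)** *Let $(G_1,X_1,H_1)$ be a triple of preabelian type, and of abelian type if $p=2$. Then $\mathrm{Sh}_{H_1}(G_1,X_1)$ has an integral canonical model over $E(G_1,X_1)_{(p)}$ which is a pro-étale cover of a smooth quasi-projective scheme. This scheme is projective if every simple factor of $(G_1^{\rm ad},X_1^{\rm ad})$ has compact factors.*

*Both statements persist after localizing the base at a non-empty set of primes over $p$.*

This is [Va3, Main Theorem 1.6], without the conditions imposed there on the simple factors and on the places for $p\le3$.

**1.5. On contents.** In §2 we state the results we quote and prove some general lemmas. In §3 we recall Deligne's choice of embeddings and bound the boundary of the resulting models. In §4 we write down $\tilde D$. In §5 a tangent space computation in characteristic $0$ shows that $\tilde D$ gives a map $\mathrm{Spec}\,R\to N_K$. Setting $u=0$ then identifies the complete local ring of $N_K$ with $W[[t_1,\dots,t_d]]$. In §6 we pass to the adjoint group by a quotient, and from there to $G_1$ by a normalization.

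**1.6. More on literature.** What is offered here is a proof, not a new statement. After Vasiu's work [Va1], [Va3], the abelian type was treated by Kisin [Ki2] and, for $p=2$, by Kim and Madapusi Pera [KM]. The closest recent work is that of Madapusi and Youcis [MY], which covers the same triples as 1.4 2), with a different notion of canonicity. For projectivity see [Va4] and [MP].

In [Ki2] and [KM] one builds a deformation space from crystalline tensors at the closed point. One then shows that all ramified points of the Shimura variety lie in it, by working through their infinitesimal thickenings. Absolute Hodge cycles and Blasius' theorem are used to compare the tensors. In [MY] this argument is streamlined by means of the stacks of apertures of [GM], whose construction uses derived algebraic geometry. The passage to the preabelian type there uses $\mu$-ordinary points and their canonical CM lifts, an idea that goes back to Vasiu.

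We start instead from one ramified point and move away from it by an explicit formula. No deformation theory with $G$-structure, divided powers, absolute Hodge cycles or canonical lifts are needed. The $p$-adic Hodge theory that we quote (see 2.1) involves no reductive group, and the only compactification that we quote is that of the Siegel moduli space.

Several ideas are borrowed.

- The use of Breuil–Kisin modules is Kisin's, and the conclusion of 4.1 is his key lemma [Ki2, 1.3.4]. We derive it directly from the affineness of $GL(\Lambda)/G$, which also underlies the purity theorem of [CS] that he uses.
- The unipotent factor in 4.3 is Faltings' [Fa, §7]. Ito [It2] uses it over Breuil–Kisin prisms.
- Step 2 of 6.2 is a pointwise form of Kisin's twisting argument [Ki2, §3].
- The use of endomorphisms of the toric part in 3.2 follows [Va3] and [Va4]. The connectedness statement in 3.2 is also a consequence of the toroidal compactifications of [MP].
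- The use of purity in 2.2.2 is as in [Va1] and [Mo].

## §2. Preliminaries

**2.1. Results from $p$-adic Hodge theory.** Let $\mathcal E(u)\in W[u]$ be the Eisenstein polynomial of $\pi$, scaled so that $\mathcal E(0)=p$. On power series rings over $W$, the Frobenius lift $\varphi$ raises each variable to the $p$-th power. Put $\mathfrak S=W[[u]]$. A compatible system of $p$-power roots of $\pi$ generates a field $F_\infty$ and defines an embedding $\mathfrak S\to W(O_{\mathbb C_p}^\flat)$.

**2.1.1. Theorem** ([AL, Theorems 4.74 and 5.12], [It1, Proposition 7.1.1]; the classification in (a) goes back to Vasiu–Zink and Lau [La]). *Let $D$ be a $p$-divisible group over a quasi-syntomic ring $B$, for instance a $p$-complete noetherian complete intersection or a perfectoid ring. For each bounded prism $(\mathfrak A,I)$ with a map $B\to\mathfrak A/I$, there is a projective $\mathfrak A$-module $\mathbb M_{\mathfrak A}(D)$ of rank the height of $D$, with a $\varphi$-linear endomorphism. It is contravariant in $D$, it commutes with base change in $B$ and in $\mathfrak A$, and $\mathbb M_{\mathfrak A}(\mathbb Q_p/\mathbb Z_p)=(\mathfrak A,\varphi)$. Moreover:*

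**(a)** *Let $\mathfrak A=W[[x_1,\dots,x_m]]$, let $I$ be generated by a series with constant term $p$, and let $B=\mathfrak A/I$. Then $\mathbb M_{\mathfrak A}$ is an anti-equivalence onto the finite free modules whose linearized Frobenius has as cokernel a free $B$-module.*

**(b)** *For $B=O_{\mathbb C_p}$ and $\mathfrak A=W(O_{\mathbb C_p}^\flat)$, the functor $\mathbb M_{\mathfrak A}$ is fully faithful.*

In case (b), each element of $T_pD=\mathrm{Hom}(\mathbb Q_p/\mathbb Z_p,D)$ gives a map $\mathbb M_{\mathfrak A}(D)\to\mathfrak A$. Together these form the *period map*
$$\alpha:\mathbb M_{\mathfrak A}(D)\to (T_pD)^*\otimes\mathfrak A.$$
It becomes invertible over $W(\mathbb C_p^\flat)$. Indeed, if $b$ is the matrix of Frobenius, then by (b) the rows of $\alpha$ are a $\mathbb Z_p$-basis of the solutions of $\varphi(x)=xb$ over $\mathfrak A$. A solution over $W(\mathbb C_p^\flat)$ has integral Witt components, by induction on the components, since $|y|^p\le\max(|y|,1)$ forces $|y|\le1$. By Lang's theorem these solutions span.

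A *Breuil–Kisin module* is a finite free $\mathfrak S$-module $\mathfrak N$ with an isomorphism $\varphi^*\mathfrak N[1/\mathcal E]\simeq\mathfrak N[1/\mathcal E]$.

**2.1.2. Theorem** ([Ki1, 2.1.12], [Ki2, 1.2.1]; for (a) see also [BS, 7.2]).

**(a)** *The functor $\mathfrak N\mapsto(\mathfrak N\otimes W(\mathbb C_p^\flat))^{\varphi=1}$, from Breuil–Kisin modules to representations of $\mathrm{Gal}(\bar F/F_\infty)$, is fully faithful.*

**(b)** *The restriction of a lattice in a crystalline representation of $\mathrm{Gal}(\bar F/F)$ comes from some $\mathfrak N$. The exponents of the elementary divisors of its Frobenius at $\mathcal E$ are the jumps of the filtration on $D_{\rm dR}$, with multiplicities.*

**2.1.3. Theorem** ([Sc, Theorem 8.8], [LZ, Theorem 3.9]). *On smooth rigid varieties over $F$, there is a tensor functor $D_{\rm dR}$ from de Rham $\mathbb Q_p$-local systems to filtered vector bundles with integrable connection. It commutes with pull back, and on a point it is Fontaine's functor. The dual rational Tate module of an abelian scheme is de Rham, and is sent to $H^1_{\rm dR}$ with its Hodge filtration and Gauss–Manin connection.*

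**2.2. Extending morphisms.** Homomorphisms of abelian schemes over a normal noetherian base extend uniquely from a dense open subscheme [FC, I.2.7].

Let $Y$ be regular and flat over $\mathbb Z_{(p)}$. An abelian scheme on $Y_{\mathbb Q}$, or a morphism from $Y_{\mathbb Q}$ to a separated scheme of finite type, extends in at most one way. By finite presentation, an extension over a local ring of $Y$ spreads to a neighbourhood. So the existence of an extension can be checked on local rings, even if $Y$ is not noetherian.

**2.2.1. Theorem** ([Va2, 1.3]; see also [VZ]). *A regular scheme that is faithfully flat and formally smooth over $\mathbb Z_{(p)}$ is healthy.*

**2.2.2. Lemma.** *Let $N'\to N$ be a finite étale surjection of separated $\mathbb Z_{(p)}$-schemes of finite type, with $N'$ finite over $M$. Let $Y$ be healthy and let $f:Y_{\mathbb Q}\to N$ be a morphism. Suppose that for each generic point $\eta$ of $Y_{\mathbb F_p}$, the fibres of $A$ at the points of $N'$ above $\mathrm{Spec}\,\mathrm{Frac}(\mathcal O_{Y,\eta})\to N$ have potentially good reduction. Then $f$ extends to $Y$.*

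*Proof:* Consider a map to $N'$ from a dense open subscheme of a normal noetherian $\mathbb Z_{(p)}$-scheme. It extends as soon as the pull back of $A$ does, because the polarization and level structure then extend and $N'$ is finite over $M$.

So $f$ extends over a discrete valuation ring dominating $\mathcal O_{Y,\eta}$, and therefore over $\mathcal O_{Y,\eta}$. Hence $f$ is defined on an open $U$ whose complement has codimension at least $2$. As $Y$ is healthy, the abelian scheme $f^*\mathrm{Res}_{N'/N}A$ extends from $U$ to $Y$.

Let $Y'$ be a strict localization of $Y$. By Zariski–Nagata purity, $U'=U\times_YY'$ is simply connected, so $f|_{U'}$ lifts to $N'$. The pull back of $A$ by this lift is a direct factor of $f^*\mathrm{Res}_{N'/N}A$. The corresponding idempotent extends to $Y'$, and so does this factor. Thus $f$ extends over $Y'$. The extension descends, since $\mathcal O^{\rm sh}_{Y,y}\cap\mathcal O_{Y,y}[1/p]=\mathcal O_{Y,y}$. ∎

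**2.2.3. Lemma.** *Let $(G,X,H)$ be a triple. Suppose that for small $K$ the $\mathrm{Sh}_{HK}$ have smooth, quasi-projective, faithfully flat models with finite étale transition maps, and that their limit has the extension property. Then the limit is an integral canonical model, and it remains one after localizing the base.*

*Proof:* The limit is regular and formally smooth, so it is healthy by 2.2.1. By the extension property, $G(\mathbb A^p)$ acts on it. By normality its quotient by a small $K$ is the given model of $\mathrm{Sh}_{HK}$, so the action is continuous. The hypotheses are stable under localization. ∎

**2.3. Two facts on special fibres.** Choose a place of $\bar{\mathbb Q}\subset\mathbb C$ over $p$. Let $\Omega$ be its inertia field and $O\subset\Omega$ its valuation ring. Then $O$ is a strict henselization of $\mathbb Z_{(p)}$. If $E\subset\mathbb C$ is a number field unramified over $p$, then $E_{(p)}\subset O$. Étaleness, properness and faithful flatness over $E_{(p)}$ can be checked after base change to $O$, for all choices of the place. This base change commutes with normalization.

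**2.3.1. Lemma.** *Let $N$ be smooth and connected over $O$, with connected special fibre, and let $y\in N(O)$. Let $Y\to N_\Omega$ be a finite étale cover that splits over $y_\Omega$ and whose monodromy group has order prime to $p$. Then it extends to a finite étale cover of $N$.*

*Proof:* Pass to the strict localization of $N$ at the closed point of $y$. By Abhyankar's lemma [SGA1, XIII.5.3], the cover becomes a disjoint union of covers $x^m=p$. Splitting over $y_\Omega$ forces $m=1$. So the cover is unramified at the unique generic point of the special fibre, and purity applies. ∎

**2.3.2. Lemma.** *Let $N^*$ be integral, normal, projective and flat over $O$, of relative dimension $d$. Its special fibre stays connected after removing a closed subset of dimension at most $d-2$.*

*Proof:* The special fibre is connected, as $O$ is henselian. If the claim failed, its irreducible components would fall into two groups whose unions meet in a non-empty set of dimension at most $d-2$. The complete local ring $B$ of $N^*$ at a closed point of this set is a domain of dimension $d+1$. By Grothendieck's connectedness theorem [SGA2, XIII.2.1], no closed subset of dimension less than $d-1$ disconnects $\mathrm{Spec}\,B/p$. This is a contradiction. ∎

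**2.4. Maps to the adjoint variety.** Let $(G,X,H)$ be a triple. Since $G$ is unramified at $p$, the group $G(\mathbb Q)$ is dense in $G(\mathbb R)\times G(\mathbb Q_p)$ [Sa, 3.5]. Therefore
$$\mathrm{Sh}_{HK}(G,X)(\mathbb C)=G(\mathbb Z_{(p)})\backslash X\times G(\mathbb A^p)/K.$$
For any fixed component $X^+$ of $X$, each component of this set is the image of some $X^+\times\{a\}$.

Fix a prime $\ell\ne p$ and a level $K^{\rm ad}=K_\ell K^\ell\subset G^{\rm ad}(\mathbb A^p)$ with $K_\ell\subset G^{\rm ad}(\mathbb Q_\ell)$ torsion free. Let $S^{\rm ad}$ be the Shimura variety of $(G^{\rm ad},X^{\rm ad})$ of level $G^{\rm ad}(\mathbb Z_p)K^{\rm ad}$. Let $\mathbb L$ be the $K_\ell$-torsor on it given by infinite level at $\ell$.

A *standard map* is a map
$$q:\mathrm{Sh}_{HK}(G,X)\to S^{\rm ad},\qquad[h,a]\mapsto[h,\bar ag],$$
where $g\in G^{\rm ad}(\mathbb A^p)$ and $\bar K\subset gK^{\rm ad}g^{-1}$. Standard maps are finite étale, and their images cover $S^{\rm ad}$.

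Call a point $[h,a]$ *unramified special* if $h$ factors through a maximal torus of the $\mathbb Z_{(p)}$-group $G$. A point is unramified special if and only if its image under a standard map is.

**2.4.1. Lemma.** *Unramified special points are rational over $\Omega$, and every geometric component contains one. In particular the components of $\mathrm{Sh}_{HK}(G,X)_\Omega$ are geometrically connected.*

*Proof:* A torus $T$ over $\mathbb Z_{(p)}$ splits over $\Omega$. In the reciprocity law for $(T,h)$, inertia therefore acts through a compact subgroup of $T(\mathbb Q_p)$. This subgroup lies in $T(\mathbb Z_p)\subset H$, so it fixes $[h,a]$.

For existence, take a maximal torus of $G_{\mathbb Z_p}$, and a maximal torus of $G_{\mathbb R}$ through which a point of $X^+$ factors. Approximate regular elements of their Lie algebras by one element of $\mathrm{Lie}\,G_{\mathbb Q}$. Its centralizer is conjugate to the first torus under $H$ and to the second under $G(\mathbb R)^+$. ∎

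**2.4.2. Lemma.** *In the situation of 1.2, $q^*\mathbb L$ extends over $N_K$. Conversely, suppose that $q^*\mathbb L$ is unramified at a point with values in a discretely valued field of residue characteristic $p$. Then $A$ has potentially good reduction there.*

*Proof:* The monodromy of $V_\ell A$ lies in $G(\mathbb Q_\ell)$, and its image in $G^{\rm ad}(\mathbb Q_\ell)$ is the monodromy of $q^*\mathbb L$. This gives the first claim. In the second, inertia acts on $V_\ell A$ through the centre of $G$, so by semisimple elements. An open subgroup acts unipotently, hence trivially. Now apply the Néron–Ogg–Shafarevich criterion. ∎

## §3. On $\mathbb Z_{(p)}$ embeddings

The simple adjoint factors of a pair of preabelian type have type $A$, $B$, $C$, $D^{\mathbb R}$ or $D^{\mathbb H}$ [De2, 2.3.8].

**3.1. Proposition** (after Deligne; compare [Ki2, 3.4.13]). *Consider a simple adjoint triple of one of these types, and a component $X^+$ of its domain. It is the adjoint of a triple $(G,X,H)$ as in 1.2, with $X\supset X^+$, such that:*

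**(i)** *The kernel of $G^{\rm sc}\to G^{\rm der}$ is killed by $2$, and is trivial unless the type is $D^{\mathbb H}$. The derived group of any pair of abelian type is a quotient of the product of the groups $G^{\rm der}$ attached to its simple adjoint factors.*

**(ii)** *If there are compact factors, there is an étale $\mathbb Q$-algebra $C\subset\mathrm{End}_G(V)$, each field factor of which has a complex embedding that does not occur in $V^{-1,0}$.*

**(iii)** *If the type is $D_n^{\mathbb H}$ and there are no compact factors, every $h\in X$ factors through $G^{\rm der}\cdot\mathbb G_m$, and $V_{\mathbb C}=\bigoplus_\tau Q_\tau\otimes U_\tau$ as a $G^{\rm der}$-module. Here $\tau$ runs over the simple factors of $G^{\rm der}_{\mathbb C}$, $Q_\tau$ is the orthogonal representation of dimension $2n$, and $U_\tau$ is a multiplicity space.*

*Proof:* Let $\Sigma$ be the maximal Galois stable set of fundamental weights of $G^{\rm sc}$ allowed in symplectic representations [De2, 2.3.7]. Let $V_0$ be a rational representation whose complexification is a multiple of the sum of the representations with highest weights in $\Sigma$. The étale algebra $C_0$ with $\mathrm{Hom}(C_0,\bar{\mathbb Q})=\Sigma$ acts on $V_0$, with the isotypic components as eigenspaces. Choose an imaginary quadratic field $\kappa$ unramified at $p$, and put $V=V_0\otimes\kappa$ and $C=C_0\otimes\kappa$.

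The construction of [De2, 2.3.10] gives a form $\psi$ and a pair $(G,X)$ in the Siegel pair of $(V,\psi)$, with the given adjoint and with $X\supset X^+$. Its derived group is the image of $G^{\rm sc}$, and $G\subset G^{\rm der}\cdot C^\times$. Property (i) is [De2, 2.3.7–2.3.10].

For (ii), Galois permutes the simple factors transitively. So each field factor of $C$ has an eigenspace that belongs to a compact factor. On it $h$ acts by scalars, so either this eigenspace or its complex conjugate lies in $V^{0,-1}$.

In case (iii), $\Sigma$ consists of the highest weights of the $Q_\tau$. The derived part of the Hodge cocharacter has weights $\pm\frac12$ on each $Q_\tau$, so its central part is scalar.

The algebra $C$ is unramified at $p$. Hence so is $G$, and it has a reductive model with the prescribed adjoint. Choose a lattice $L_0\subset L_0^\vee$ whose localization at $p$ is stable under this model. We apply Zarhin's trick. Choose $m$ with $mL_0^\vee\subset L_0$, and $\beta\in M_4(\mathbb Z)$ with $\beta^t\beta\equiv-1\pmod m$. Replace $V$ by $V^8$, with the self-dual lattice
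$$L=\{(x,y)\in(L_0^\vee)^4\times(L_0^\vee)^4:\ y-\beta x\in L_0^4\}.$$
By [PY, Corollary 1.3], a generically faithful representation of a reductive group over a discrete valuation ring is a closed embedding, provided the geometric generic fibre has no normal subgroup $SO_{2j+1}$. By (i) this applies to $G\to GL(L\otimes\mathbb Z_{(p)})$. ∎

**3.2. Proposition.** *Let $(G,X,H)$ be as in 3.1, and let $N^+$ be a connected component of $N_{K,O}$. If there are compact factors, $N^+$ is projective. If the type is $D_n^{\mathbb H}$, its special fibre is connected.*

*Proof:* Let $\mathsf A_g$ be the coarse moduli scheme of principally polarized abelian varieties of dimension $g=\frac12\dim V$. It is open in a projective scheme $\mathsf A_g^*=\coprod_{j\le g}\mathsf A_j$, in which a semistable abelian variety specializes to the abelian part of its reduction [FC, V.2.3]. Let $N^*$ be the normalization of $\mathsf A^*_{g,O}$ in $N^+$. Then $N^+$ is the preimage of $\mathsf A_g$.

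Let $x$ be a closed point of the special fibre of $N^*\setminus N^+$. By flatness, $x$ is the specialization of a point $y$ of $N^+$ over a finite extension of $\Omega$. We may assume that $A_y$ is semistable and that all its endomorphisms are rational. Over the completed valuation ring we have the Raynaud extension [FC, II.1–2]
$$0\to T\to\tilde A\to B\to0,$$
where $T\neq0$ is a torus and $\mathrm{Lie}\,\tilde A$ is a lattice in $\mathrm{Lie}\,A_y$. The abelian scheme $B$ is principally polarized, and its special fibre is the image of $x$ in $\mathsf A_g^*$. Endomorphisms of $A_y$ act on $T$ and on $B$, compatibly with the Rosati involutions.

Suppose there are compact factors. As $C$ acts on $X_*(T)\otimes\mathbb Q\ne0$, all embeddings of some field factor of $C$ occur in $\mathrm{Lie}\,T\subset\mathrm{Lie}\,A_y$. This contradicts 3.1 (ii). So $N^+=N^*$ is projective, and its special fibre is connected.

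Now suppose we are in case 3.1 (iii), with $e$ factors $\tau$. Then $d=en(n-1)/2$. A fixed order $\mathcal B$ of the simple algebra $\mathrm{End}_{G^{\rm der}}(V)$ acts on all complex fibres of $A$ over $N^+$, and so it acts on $B$. We have $\mathcal B\otimes\mathbb C=\prod\mathrm{End}(U_\tau)$. Since $\psi$ is alternating and the $Q_\tau$ are orthogonal, the Rosati involution is the adjoint involution of alternating forms on the $U_\tau$.

Take any principally polarized complex abelian variety of dimension $j<g$ with such an action of $\mathcal B$. Its first homology is $\bigoplus Q'_\tau\otimes U_\tau$, where the $Q'_\tau$ are orthogonal spaces. Its Hodge filtration is given by a Lagrangian subspace in each $Q'_\tau$, and $\dim Q'_\tau=2m$ with $m=nj/g<n$. So these varieties have moduli of dimension at most
$$em(m-1)/2\le d-(n-1)\le d-2.$$
Their moduli space is of finite type [Ko, §5]. The closure of its image in $\mathsf A_{j,O}$ therefore has special fibre of dimension at most $d-2$.

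The image of $x$ lies in one of these closures, and $N^*\to\mathsf A^*_{g,O}$ is finite. Hence 2.3.2 applies. ∎

## §4. Proof of 1.3

Put $\tilde{\mathfrak S}=W[[u,z,t_1,\dots,t_r]]$. With the ideal $(\mathcal E(u)-z)$ it is a prism as in 2.1.1 (a), and
$$\tilde{\mathfrak S}/(\mathcal E(u)-z)=R.$$
Setting $z=t_i=0$ gives a map of prisms $\tilde{\mathfrak S}\to\mathfrak S$ that lifts the map $R\to O_F$ of 1.3 (i).

Let $R^+$ be the integral closure of $R$ in an algebraic closure of its fraction field, and extend $R\to O_F$ to $R^+\to O_{\bar F}$. Choose in $R^+$ compatible $p$-power roots of $u$, of $z=\mathcal E(u)$ and of the $t_i$. We use the images of the roots of $u$ to define $F_\infty$.

**4.1. Step 1: Frobenius lies in $G$.** Choose an isomorphism $\mathbb M_{\mathfrak S}(D)\simeq\Lambda\otimes\mathfrak S$, and write Frobenius as $b\varphi$. The period map becomes an element $\alpha\in GL(\Lambda)(W(\mathbb C_p^\flat))$. If $\rho$ is the Galois action on $\Lambda$, functoriality gives
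$$\varphi(\alpha)=\alpha b,\qquad\rho(\sigma)\sigma(\alpha)=\alpha\quad\text{for }\sigma\in\mathrm{Gal}(\bar F/F_\infty).\tag{1}$$

As $G$ is reductive, $GL(\Lambda)/G$ is affine of finite type over $\mathbb Z_p$ [Al, §9]. Let $P^*$ be a finitely generated subrepresentation of its coordinate ring that generates this ring. Let $s\in P$ be evaluation at $1$. Then $g\mapsto gs$ is a *closed* embedding of $GL(\Lambda)/G$ in the affine space $P$.

By (1), the vector $\alpha^{-1}s$ is fixed by $b\varphi$ and by $\mathrm{Gal}(\bar F/F_\infty)$. By 2.1.2 (a), applied to maps from $(\mathfrak S,\varphi)$ to $(P\otimes\mathfrak S,b\varphi)$, it lies in $P\otimes\mathfrak S$. It satisfies the equations of the closed subscheme $GL(\Lambda)/G$, because it does so over $W(\mathbb C_p^\flat)\supset\mathfrak S$.

Every $G$-torsor over $\mathfrak S$ is trivial, by Lang's theorem and Hensel's lemma. So $\alpha^{-1}s=gs$ for some $g\in GL(\Lambda)(\mathfrak S)$. After changing the basis by $g$ we have $\alpha s=s$. Thus
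$$\alpha\in G(W(\mathbb C_p^\flat)),\qquad b=\alpha^{-1}\varphi(\alpha)\in G(\mathfrak S[1/\mathcal E]).$$

**4.2. Step 2: the shape of $b$.** Apply the Cartan decomposition of $G$ over the completion of $\mathfrak S_{(\mathcal E)}$. It puts $b$ in the double coset of $\mu(\mathcal E)$, for a cocharacter $\mu$ of $G_W$. The cokernel of $b$ is a free $O_F$-module, so $\mu$ has weights $0$ and $1$. Write $\Lambda_W=\Lambda^0\oplus\Lambda^1$ accordingly.

The kernel of $b\bmod\mathcal E$ is a direct summand of $\Lambda\otimes O_F$, and over $F$ it is a $G(F)$-translate of $\Lambda^1_F$. The stabilizer of $\Lambda^1$ is parabolic. By the Iwasawa decomposition and the smoothness of $G$, the kernel is therefore $c^{-1}\Lambda^1_{O_F}$ for some $c\in G(\mathfrak S)$.

Then $a=bc^{-1}\mu(\mathcal E)^{-1}$ has entries in $\mathfrak S$. Its determinant is a unit of $\mathfrak S[1/\mathcal E]$ of valuation $0$ at $\mathcal E$, hence a unit of $\mathfrak S$. So
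$$b=a\,\mu(\mathcal E)\,c,\qquad a,c\in G(\mathfrak S).\tag{2}$$

Let $\mathfrak g=\mathrm{Lie}\,G$. Through $\mathrm{Ad}(\alpha)$, the Breuil–Kisin module $(\mathfrak g\otimes\mathfrak S,\mathrm{Ad}(b)\varphi)$ corresponds to the crystalline lattice $\mathfrak g\subset\mathrm{End}(\Lambda)$. By 2.1.2 and (2), the weight $-1$ part of $\mathfrak g_W$ for $\mu$ has rank $r$. Sign conventions do not matter here, as the weights on $\mathfrak g$ are symmetric.

Let $Y_1,\dots,Y_r$ be a basis of this part. It spans a direct summand of $\mathrm{Hom}(\Lambda^1,\Lambda^0)$. The element $1+\sum t_iY_i=\exp(\sum t_iY_i)$ lies in $G(W[t_1,\dots,t_r])$, as one checks after inverting $p$.

**4.3. Step 3: the family.** Put
$$\boxed{\ \tilde b=a\;\mu\bigl(\mathcal E(u)-z\bigr)\Bigl(1+\sum t_iY_i\Bigr)\,c\ }$$
The cokernel of $\tilde b$ is a free $R$-module. By 2.1.1 (a), $(\Lambda\otimes\tilde{\mathfrak S},\tilde b\varphi)$ is the module of a $p$-divisible group $\tilde D$ over $R$. Setting $z=t_i=0$ gives back $b$. This proves (i).

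A tangent vector of $\mathrm{Spec}\,R/(p,u)$ lifts to a map of prisms
$$\tilde{\mathfrak S}\to(W[\epsilon]/\epsilon^2,(p)),\qquad u,z\mapsto0,\quad t_i\mapsto\tau_i\epsilon,$$
where $\tau_i\in W$ and $\varphi(\epsilon)=0$. Put $Y=\sum\tau_iY_i$. The image of $\tilde b$ is $b_Y=a_0\mu(p)(1+\epsilon Y)c_0$, where $a_0,c_0$ are the constant terms of $a,c$.

If the deformation is trivial, there is a matrix $h\equiv1\pmod\epsilon$ with $hb_Y=b_0\varphi(h)=b_0$. Then $b_Y$ and $b_0$ have the same kernel modulo $p$. So $1+\epsilon Y$ preserves $\Lambda^1$ modulo $p$, which means $Y\equiv0\pmod p$. This proves (iii).

**4.4. Step 4: the monodromy.** The $p$-adic completion of $R^+$ is perfectoid, with tilt $R^\flat=\varprojlim R^+/p$. Let $\varpi\in R^\flat$ be given by roots of $p$, so that $R^\flat/\varpi=R^+/p$. Put $\mathbb B=W(R^\flat[1/\varpi])$. The map $R^+\to O_{\bar F}$ induces a specialization $\mathbb B\to W(\mathbb C_p^\flat)$.

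The ring $R^\flat[1/\varpi]$ has no idempotent $e$ other than $0$ and $1$. Indeed, taking $p$-power roots shows that $x=\varpi^{1/p}e\in R^\flat$. A lift $x'\in R^+$ of $x\bmod\varpi$ satisfies $x'^2\equiv p^{1/p}x'\pmod p$. So $x'/p^{1/p}$ is integral over $R^+$, and lies in $R^+$. Hence $e\in R^\flat$, which is local because $R^+$ is. It follows that $\mathbb B^{\varphi=1}=\mathbb Z_p$.

The chosen roots give a map $\varinjlim_\varphi\tilde{\mathfrak S}\to R^+$, and so a map of prisms $\tilde{\mathfrak S}\to W(R^\flat)$. It is fixed by the subgroup $\Gamma_\infty\subset\mathrm{Aut}(R^+/R)$ that fixes the roots. Specialization identifies $\mathrm{Hom}_{R^+}(\mathbb Q_p/\mathbb Z_p,\tilde D)$ with $T_pD$. Let $\tilde\rho$ be the resulting action on $\Lambda$. As in 2.1.1 we get a period matrix $\tilde\alpha$ over $\mathbb B$. It specializes to $\alpha$ and satisfies
$$\varphi(\tilde\alpha)=\tilde\alpha\tilde b,\qquad\tilde\rho(\sigma)\sigma(\tilde\alpha)=\tilde\alpha\quad\text{for }\sigma\in\Gamma_\infty.$$

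Here $\tilde b\in G(\mathbb B)$. Modulo $p$, the element $(\det\tilde\alpha)^{p-1}/\det\tilde b$ is an idempotent that specializes to $1$. So it equals $1$, and $\tilde\alpha$ is invertible.

As $\tilde b$ fixes $s$, the vector $\tilde\alpha s$ is fixed by $\varphi$. It therefore lies in $P$, and equals its specialization $\alpha s=s$. Thus $\tilde\alpha\in G(\mathbb B)$, and $\tilde\rho(\Gamma_\infty)\subset G(\mathbb Z_p)$.

It remains to see that $\Gamma_\infty$ surjects onto $\pi_1(\mathrm{Spec}\,R[1/p])$. On a connected finite étale cover of $\mathrm{Spec}\,R[1/p]$, the divisors of $u,\mathcal E(u),t_1,\dots,t_r$ are reduced, non-empty and without common components. Adjoin $p^m$-th roots of these functions one at a time. Each step is totally ramified along its own divisor and unramified at the generic points of the others, so it has degree $p^m$. Hence the function field of the cover is linearly disjoint from the field generated by the roots. This proves the surjectivity, and (ii). ∎

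## §5. Proof of 1.4 1)

We use the notations of 1.2. Put $E=E(G,X)$ and $S=\mathrm{Sh}_{HK}(G,X)$. There is a Siegel scheme $M'$ of level prime to $p$, finite étale over $M$, such that $S$ is a closed subscheme of $M'_E$ ([De1, 1.15], [Ki2, 2.1.2]). The scheme $N_K$ is finite over $M'$.

Let $\mathbb V=(V_pA)^*$ and $\mathcal H=H^1_{\rm dR}(A)$ on $M'_E$. Over $S$, the sheaf $T_pA$ is associated with the $H$-torsor given by infinite level at $p$. Choose a tensor $s$ with stabilizer $G$ in a finite sum $P$ of tensor spaces of $V^*$. Then $s$ defines a section of $P(\mathbb V)$ over $S$. Likewise $\mathrm{Lie}\,G$ defines a direct summand $\mathfrak g$ of $\mathrm{End}(\mathbb V)|_S$.

Let $F$ be a finite extension of $\mathbb Q_p$ containing $E$, and let $y\in S(F)$.

**5.1. Lemma.** *We have $\dim_F\mathrm{gr}^{-1}D_{\rm dR}(\mathfrak g_y)=d$.*

*Proof:* By 2.1.3 this number is constant on connected components. So we may enlarge $F$ and take $y=[h,a]$ special. Choose a maximal étale subalgebra $C\subset\mathrm{End}(V)$ such that $h$ factors through $C_{\mathbb R}^\times$. It acts on $A_y$ up to isogeny.

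Both the Hodge and the Hodge–Tate decomposition of $V$ are sums of eigenlines of $C$. In both, the weight of a line is determined by whether its character occurs in $\mathrm{Lie}\,A_y$. So the two gradings of $V_{\bar{\mathbb Q}}$ agree, and the number in question is $\dim(\mathrm{Lie}\,G)^{-1,1}=d$. ∎

**5.2. Lemma.** *Let $f:(Z,z_0)\to(M_F'^{\,\rm an},y)$ be a map of pointed smooth rigid varieties over $F$. Suppose that $s_y$ extends to a section of $f^*P(\mathbb V)$. Then the formal completion of $f$ at $z_0$ factors through $S$.*

*Proof:* The vector $s_{\rm dR}=D_{\rm dR}(s_y)\in\mathrm{Fil}^0P(\mathcal H_y)$ extends uniquely to a horizontal section of $P(\mathcal H)$ over the formal completion of $M'_F$ at $y$. Let $\mathcal Z$ be the closed formal subscheme on which this section lies in $\mathrm{Fil}^0$. By 2.1.3, the completions of $S$ and of $Z$ both map to $\mathcal Z$. Since $S$ is smooth of dimension $d$, it suffices to show that the tangent space of $\mathcal Z$ has dimension at most $d$.

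The Kodaira–Spencer map embeds the tangent space of $M'_F$ in $\mathrm{gr}^{-1}\mathrm{End}(\mathcal H_y)$. A tangent vector with image $Y$ moves the filtration by $1+\epsilon Y$. So the tangent space of $\mathcal Z$ embeds in the kernel of
$$\mathrm{gr}^{-1}\mathrm{End}(\mathcal H_y)\to\mathrm{gr}^{-1}P(\mathcal H_y),\qquad Y\mapsto Ys_{\rm dR}.$$
The sequence $0\to\mathfrak g_y\to\mathrm{End}(\mathbb V_y)\to P(\mathbb V_y)$ is exact, and $\mathrm{gr}^{-1}D_{\rm dR}$ is exact on de Rham representations. So this kernel is $\mathrm{gr}^{-1}D_{\rm dR}(\mathfrak g_y)$, which has dimension $d$ by 5.1. ∎

**5.3. Smoothness.** Let $x$ be a closed point of $N_K$ of characteristic $p$. By flatness it lifts to a point $y\in N_K(O_F)$ for some $F$. Enlarge $F$ so that $G$ splits over $W$. As $E$ is unramified over $p$, the map $E_{(p)}\to O_F$ factors through $W$. We base change $N_K$ and $M'$ to $W$.

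Apply 1.3 to $D=A_y[p^\infty]\times\mu_{p^\infty}$, with $G$ acting on the Tate module of the second factor by the similitude character. By 5.1 we have $r=d$.

By Tate's theorem [Ta, Theorem 4], the Tate module is a fully faithful functor on $p$-divisible groups over $R$. So 1.3 (ii) shows that the product decomposition extends to $\tilde D=\tilde D'\times\tilde D''$. Here $\tilde D''=\mu_{p^\infty}$, since $\mu_{p^\infty}$ is rigid. For the same reason, $\psi$ defines a principal quasi-polarization of $\tilde D'$ extending that of $A_y[p^\infty]$. Serre–Tate theory now gives a map
$$f:\mathrm{Spec}\,R\to M'_W$$
whose restriction to $\mathrm{Spec}\,O_F$ is $y$.

By 1.3 (ii), Lemma 5.2 applies to the open unit polydisc over $F$ with coordinates $u,t_i$, at the point $(\pi,0)$. The ring $R$ injects into the complete local ring $F[[u-\pi,t_1,\dots,t_d]]$. So the equations of $S$ vanish in $R[1/p]$. As $R$ is normal, $f$ lifts to $N_{K,W}$, and the lift passes through $y$. Setting $u=0$, we get maps
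$$\hat{\mathcal O}_{M'_W,x}\to\hat{\mathcal O}_{N_{K,W},x}\to W[[t_1,\dots,t_d]].$$
The composite is surjective by 1.3 (iii). The middle ring is a domain of dimension $d+1$, because $N_{K,W}$ is normal and excellent. So the second map is an isomorphism and the first is surjective. Hence $N_K$ is smooth, and unramified over $M$.

**5.4. End of the proof.** The transition maps between the $N_K$ are finite unramified maps of smooth schemes of the same dimension, so they are étale. CM abelian varieties have potentially good reduction everywhere, so $N_K$ is faithfully flat over $E_{(p)}$.

The sheaf $T_\ell A$ is constant on $\mathrm{Sh}_H(G,X)$. So the Néron–Ogg–Shafarevich criterion and 2.2.2, with $N'=N=N_K$, give the extension property for $\mathcal N$. Now 2.2.3 proves 1.4 1). ∎

## §6. Proof of 1.4 2)

We first show that the relevant covers of the $N_K$ are unramified. This is used twice: to descend to the adjoint group, and to ascend to $G_1$.

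**6.1. Proposition.** *Let $(G,X,H)$ be a finite product of triples $(G^i,X^i,H^i)$ as in 3.1, and let $N=\prod N_{K^i,O}$. Let $(G',X',H')$ be a triple with the same adjoint, of abelian type if $p=2$. Let*
$$N_\Omega\to S^{\rm ad}_\Omega\leftarrow S'=\mathrm{Sh}_{H'K'}(G',X')_\Omega$$
*be standard maps. Then $Y=N_\Omega\times_{S_\Omega^{\rm ad}}S'$ extends to a finite étale cover of $N$.*

*Proof:* Fix a component $N^+$ of $N$ and an unramified special point $y=[h,a]$ on it. By 2.4.1 and potentially good reduction, $y\in N^+(O)$. The fibre $\Phi$ of $Y$ over $y$ consists of unramified special points of $S'$. So $\mathrm{Gal}(\bar{\mathbb Q}/\Omega)$ acts trivially on $\Phi$.

The fundamental group of $N^+(\mathbb C)$ is $\Gamma=\prod\Gamma^i$, the stabilizer in $G(\mathbb Z_{(p)})\cap aKa^{-1}$ of the component of $X$ containing $h$. It lies in $G^{\rm der}$. Indeed it is neat, and for the Hodge type the arithmetic subgroups of $G^i/G^{i,\rm der}$ are finite.

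Write the points of $\Phi$ as $[\gamma_jh,a_j]$, with $\gamma_j\in G^{\rm ad}(\mathbb Z_{(p)})$. Put
$$U=G'^{\,\rm der}(\mathbb A^p)\cap\bigcap_j\gamma_j^{-1}(a_jK'a_j^{-1})\gamma_j.$$
An element $\delta\in\Gamma$ acts trivially on $\Phi$ whenever $\bar\delta$ lifts to $G'^{\,\rm der}(\mathbb Z_{(p)})\cap U$.

By 1.4 1), shrinking the $K^i$ replaces $N^+$ by a finite étale cover. This does not affect the claim, nor $\Phi$ or $U$. So we may take the $K^i$ as small as we like.

If $(G',X')$ is of abelian type, there is a map $G^{\rm der}\to G'^{\,\rm der}$ by 3.1 (i). For small $K$ it sends $\Gamma$ into $U$. Then $Y$ is a split cover of $N^+_\Omega$, and we are done.

Now let $p>2$. The same argument shows that $\Gamma^i$ acts trivially unless $G^i$ has type $D^{\mathbb H}$. By 3.1 (i), squaring on $G^{\rm sc}$ descends to a morphism of $\mathbb Z_{(p)}$-schemes $G^{\rm der}\to G^{\rm sc}$. Its composite with $G^{\rm sc}\to G'^{\,\rm der}$ is continuous on adelic points and preserves $1$. So for small $K$ every square in $\Gamma$ acts trivially on $\Phi$, and the monodromy group is a $2$-group.

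Write $N^+=N_a\times N_b$, where $N_a$ collects the factors of type $D^{\mathbb H}$, and write $y=(y_a,y_b)$. Over $N^+_\Omega$, the cover $Y$ is the pull back of its restriction to $N_{a,\Omega}\times\{y_b\}$. Indeed both covers have fibre $\Phi$, the same action of $\Gamma$, and trivial Galois action. By 3.2 the special fibre of $N_a$ is connected, so 2.3.1 applies. ∎

**6.2. Proposition.** *Let $(G,X,H)$ be as in 3.1. Let $E\supset E(G,X)$ be a Galois number field unramified over $p$. Then $S^{\rm ad}$ has a smooth quasi-projective model $N^{\rm ad}$ with a finite étale surjection $N'\to N^{\rm ad}$. Here $N'$ is a finite disjoint union of open and closed subschemes of schemes $N_{K,E_{(p)}}$, and the map is generically given by standard maps.*

*Proof:* Fix a connected component $S_0$ of $S^{\rm ad}_E$ and a standard map $q$ whose image contains it. Let $S=q^{-1}(S_0)$, and let $N$ be the closure of $S$ in $N_{K,E_{(p)}}$.

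**Step 1: a groupoid.** Let $p_1:\mathcal R\to N$ be the normalization of $N$ in $S\times_{S_0}S$, along the first projection. It is finite étale by 6.1.

On the generic fibre we have $p_1^*q^*\mathbb L=p_2^*q^*\mathbb L$. So the second projection extends to $p_2:\mathcal R\to N$, by 2.4.2, 2.2.1 and 2.2.2. The unit, the inverse and the composition extend by normality, since $p_1$ is finite. Thus $\mathcal R\rightrightarrows N$ is a finite étale groupoid. It acts on the extension of $q^*\mathbb L$ to $N$.

**Step 2: its stabilizers are trivial.** Let $\xi\in\mathcal R(\bar{\mathbb F}_p)$ satisfy $p_1\xi=p_2\xi=x$. The stabilizer of $x$ is finite and $K_\ell$ is torsion free, so $\xi$ acts trivially on the fibre of $q^*\mathbb L$ at $x$.

Lift $\xi$ to $\mathcal R(O)$, for a suitable place in 2.3. This gives two lifts $y_j=[h_j,a_j]\in N(O)$ of $x$, with abelian schemes $A_j$ ($j=1,2$). It also gives $\gamma\in G^{\rm ad}(\mathbb Z_{(p)})$ with $\gamma h_1=h_2$, which induces the identification of the fibres of $q^*\mathbb L$ at $y_1$ and $y_2$. The unit section is closed in $\mathcal R$, so it suffices to prove $y_1=y_2$.

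Let $Z$ be the centre of $G$ over $\mathbb Z_{(p)}$. Let $\mathcal C\subset\mathrm{End}(L\otimes\mathbb Z_{(p)})$ be the finite étale algebra that is spanned, étale locally, by the projectors onto the weight spaces of $Z$. It commutes with $G$, and $Z$ lies in its torus of units $\mathcal C^\times$. The group $G^\sharp=(G\times\mathcal C^\times)/Z$ acts on $L\otimes\mathbb Z_{(p)}$ and is an extension of $G^{\rm ad}$ by $\mathcal C^\times$.

Since $\mathrm{Pic}(\mathcal C)=0$, the element $\gamma$ lifts to $\tilde\gamma\in G^\sharp(\mathbb Z_{(p)})$. We have $\tilde\gamma h_1\tilde\gamma^{-1}=h_2$, as the two sides agree in $G^{\rm ad}$ and in $G/G^{\rm der}$. So $\tilde\gamma$ defines a prime-to-$p$ quasi-isogeny $\theta:A_1\to A_2$ over $\mathbb C$, and hence over a finite extension of $O$. Its reduction $\theta_x$ is a unit of $\mathrm{End}(A_x)\otimes\mathbb Z_{(p)}$.

Identify $V_\ell A_1$ and $V_\ell A_2$ with $V\otimes\mathbb Q_\ell$. The $G(\mathbb Q_\ell)$-structure on $V_\ell A$ extends over the normal scheme $N$. So the specialization isomorphism $V_\ell A_1\simeq V_\ell A_x\simeq V_\ell A_2$ is an element $\beta\in G(\mathbb Q_\ell)$. The triviality of $\xi$ on $q^*\mathbb L$ says that $\bar\beta=\gamma$. Thus $\theta_x$ acts on $V_\ell A_x$ as $\beta^{-1}\tilde\gamma\in\mathcal C\otimes\mathbb Q_\ell$.

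Now $\mathcal C$ acts on $A_1$ up to prime-to-$p$ isogeny, and so on $A_x$. The map $\mathrm{End}(A_x)\otimes\mathbb Q_\ell\to\mathrm{End}(V_\ell A_x)$ is injective, so $\theta_x\in\mathcal C\otimes\mathbb Q$. Both $\theta_x$ and its inverse are integral over $\mathbb Z_{(p)}$, so $\theta_x$ is a unit of $\mathcal C$. After dividing $\theta$ by this unit, we have $\theta_x=1$.

A prime-to-$p$ quasi-isogeny that reduces to the identity is an isomorphism. It respects polarizations and level structures, because its reduction does. So $y_1$ and $y_2$ have the same image in the scheme $M'$ of §5. As $S$ embeds in $M'_E$, we get $y_1=y_2$.

**Step 3: the quotient.** By Step 2, $\mathcal R$ is a finite étale equivalence relation on the quasi-projective scheme $N$. The quotient $N/\mathcal R$ exists, and $N\to N/\mathcal R$ is finite étale [SGA3, V.4.1]. It is a smooth model of $S_0$. It is quasi-projective, by taking the norm of an ample line bundle.

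The union of these models, over all $S_0$, is a model of $S_E^{\rm ad}$ to which $\mathbb L$ extends. By 2.4.2 and 2.2.2, the action of $\mathrm{Gal}(E/E(G^{\rm ad},X^{\rm ad}))$ on $S^{\rm ad}_E$ extends to this model. The action is free, since it is free on $\mathrm{Spec}\,E_{(p)}$. The quotient is $N^{\rm ad}$. ∎

**6.3. End of the proof.** Let $(G_1,X_1,H_1)$ be as in 1.4 2), and put $E_1=E(G_1,X_1)$. Apply 3.1 and 6.2 to each simple factor of its adjoint triple. Let $N^{\rm ad}$ now denote the product over $E_{1,(p)}$ of the base changes of the resulting models. If $G_1$ is a torus, this is $\mathrm{Spec}\,E_{1,(p)}$.

For small $K\subset G_1(\mathbb A^p)$, let $N_{1,K}$ be the normalization of $N^{\rm ad}$ in $\mathrm{Sh}_{H_1K}(G_1,X_1)$. By 6.2, $N^{\rm ad}_O$ has a finite étale cover by components of schemes $N$ as in 6.1. Normalization commutes with étale base change, so 6.1 shows that $N_{1,K}\to N^{\rm ad}$ is finite étale.

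Hence the $N_{1,K}$ are smooth and quasi-projective, with finite étale transition maps. They are faithfully flat, because every component of $N^{\rm ad}_O$ has an $O$-point. If all simple factors have compact factors, then $N^{\rm ad}$ is projective by 3.2 and 6.2, and so are the $N_{1,K}$.

Let $Y$ be healthy over $E_{1,(p)}$, and let $Y_{\mathbb Q}\to\mathrm{Sh}_{H_1}(G_1,X_1)$ be a morphism. The torsor $\mathbb L$ of each simple factor is trivial on $Y_{\mathbb Q}$. By 2.4.2 and 2.2.2, applied to each factor, the map $Y_{\mathbb Q}\to N^{\rm ad}$ extends to $Y$. As $Y$ is normal, the extension lifts uniquely to every $N_{1,K}$, compatibly with the given morphism.

So $\varprojlim N_{1,K}$ has the extension property. By 2.2.3 it is an integral canonical model, which proves 1.4 2). ∎
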